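\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title[Classical sums are almost $\boxplus$-infinitely divisible]
{Sums of independent random variables are almost $\boxplus$-infinitely divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free infinite divisibility of the normal distribution
persists along the classical central limit theorem. Let $\mu$ have finite
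variance, and be symmetric or have an exponential moment. If its
characteristic function decays exponentially, then for large $n$ the classical
power $\mu^{*n}$ has free convolution roots of all orders up to $e^{cn}$. If
$\mu$ is merely nonsingular, then $\mu^{*n}$ lies within $e^{-cn}$ of a freely
infinitely divisible law in total variation, although it may stay at distance
$c/n$ from all classically infinitely divisible laws. Both exponential orders
are optimal. Stretched exponential bounds hold as soon as $\mu$ has a moment of
order greater than two. The same method shows that for a generic confining
polynomial $V$ the Gibbs measure with density proportional to $e^{-\beta V}$ is
freely infinitely divisible for all large $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

We will show that a sum of many independent, identically distributed random
variables is, up to a very small error, infinitely divisible in the sense of
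free probability.

The starting point is the theorem of Belinschi, Bo\.zejko, Lehner and Speicher
\cite{BBLS} that the standard normal law $\gamma$ is $\boxplus$-infinitely
divisible. Those authors asked whether this is an isolated fact or part of a
general theory. Their proof rests on a differential equation for the Cauchy
transform, and the role of $\gamma$ as a universal limit does not enter it.
Many further examples have been found since: the $q$-Gaussians \cite{ABBL}, the
ultraspherical laws \cite{AB}, the logistic and some Meixner laws \cite{BH},
many beta, gamma and Student laws \cite{Has14}, and certain powers and scale
mixtures \cite{Has16}. The normal law itself is now known to be freely
selfdecomposable \cite{HST}, and its free L\'evy measure has been described
\cite{HU}. These results concern particular families, as does the recent work
\cite{Yu}. We know of no earlier result on the free divisibility of general
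classical convolution powers.

We find that the phenomenon is universal. It is already present before the
limit is taken in the two classical procedures which produce the normal law,
the central limit theorem and Laplace's method.

Let $\mu$ be a probability measure with finite positive variance. To simplify
the discussion, assume that it is symmetric or has an exponential moment. Our
first result (Theorem~\ref{thm:roots}) is an exact identity. If the
characteristic function of $\mu$ decays exponentially, then for all large $n$
and every integer $1\le k\le e^{cn}$ there is a probability measure $\nu$ with
\[
 \underbrace{\mu*\dots*\mu}_{n}=\underbrace{\nu\boxplus\dots\boxplus\nu}_{k}.
\]
The decay hypothesis holds, for instance, whenever $\mu$ has a Gaussian factor,
however small. Some analyticity has to be assumed, because the density of a
free convolution is analytic wherever it is positive and finite \cite{Bel}.

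Our second result (Theorem~\ref{thm:approx}) needs no analyticity. If $\mu$ is
not singular, there are $\boxplus$-infinitely divisible laws $\rho_n$ such that,
in total variation,
\[
 \|\mu^{*n}-\rho_n\|\le e^{-cn}.
\]
In contrast, a sum of $n$ independent uniform variables is at distance at least
$c/n$ from every classically infinitely divisible law, the normal laws included
(Proposition~\ref{prop:sharp}). Such a sum is therefore approximated far better
by the infinitely divisible laws of free probability than by those of classical
probability. If $\mu$ is only assumed to have a third moment, both results hold
with $\sqrt n$ in place of $n$ in the exponent.

Our third result (Theorem~\ref{thm:gibbs}) concerns the Gibbs measures
$Z^{-1}e^{-\beta V(x)}dx$, where $V$ is a polynomial with a unique,
nondegenerate minimum. For large $\beta$ such a measure is
$\boxplus$-infinitely divisible if and only if the steepest ascent path of
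$|e^{-V}|$, issued from the minimum into the complex plane, meets no other
critical point. This condition holds for almost every $V$.

\subsection{Related Questions}
The approximation of $\mu^{*n}$ by classically infinitely divisible laws is
Kolmogorov's problem \cite{Kol}. The best rate which is uniform in $\mu$ is
$n^{-2/3}$, by a theorem of Arak \cite{Arak}. The corresponding problem for
$\mu^{\boxplus n}$ and freely infinitely divisible laws was studied by
Chistyakov and G\"otze \cite{CG}. Theorem~\ref{thm:approx} treats a mixed
problem, in which the sums are classical and the approximants are free. Its
constants depend on $\mu$.

That a qualitative property of the limit can hold exactly for large finite $n$
recalls the superconvergence theorem of Bercovici and Voiculescu \cite{BV95}
for free sums. We share with that work the idea of perturbing an inverse Cauchy
transform by Rouch\'e's theorem. From \cite{BBLS,BH,Has14} we take the strategy
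of continuing the Cauchy transform below the real axis and inverting it there.

Some questions remain open. We do not know the correct order for nonsymmetric
measures with only finitely many moments. Nor do we characterize the laws that
are infinitely divisible in both senses.

In Section 2 we reduce divisibility to the construction of an inverse function,
and construct that function away from the origin. Section 3 contains the
precise statements, the continuation towards the origin, and the examples
showing optimality.

\section{Preliminary considerations}

\subsection{Transforms}
For a probability measure $\mu$ on $\RR$ put
\[
 G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad F_\mu=\frac1{G_\mu},\qquad
 \hat\mu(s)=\int e^{-isx}\,d\mu(x).
\]
We use the following facts from \cite{BV93}. An analytic map $F$ of the upper
half-plane $\CC^+$ into itself is of the form $F_\mu$ exactly when
$F(iy)/iy\to1$ as $y\to\infty$. In that case $\im F(z)\ge\im z$, with strict
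inequality unless $\mu$ is a point mass. The map $F_\mu$ is univalent in
truncated cones at infinity. The Voiculescu transform
$\phi_\mu(w)=F_\mu^{-1}(w)-w$, defined in such a cone, determines $\mu$ and is
additive under $\boxplus$.

\begin{theorem}[\cite{BV93}]\label{thm:BV}
The Voiculescu transforms of the $\boxplus$-infinitely divisible measures are
exactly the restrictions of the analytic functions $\phi$ on $\CC^+$ with
$\im\phi\le0$ and $\phi(iy)=o(y)$ as $y\to\infty$. Such a measure has at most
one atom.
\end{theorem}

We call $\mu$ \emph{freely $k$-divisible} if $\mu=\nu^{\boxplus k}$ for some
probability measure $\nu$. This property is invariant under affine changes of
variable.

\subsection{Half-line Fourier integrals}
For $g\in C^2[0,\infty)$ and $A>0$ let
\[
 \|g\|_A=\int_0^\infty e^{As}\bigl(|g|+|g'|+|g''|\bigr)\,ds,\qquad
 G[g](z)=-i\int_0^\infty e^{izs}g(s)\,ds .
\]
On $\CC^+$ we have $G_\mu=G[\hat\mu]$. If $\|g\|_A<\infty$, then $G[g]$ is
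analytic for $\im z>-A$. If also $g(0)=1$, two integrations by parts give
\begin{equation}\label{eq:E}
 G[g](z)=\frac1z+\frac{E(z)}{z^2},\qquad
 \frac1{G[g](z)}=z-\frac{E(z)}{1+E(z)/z},
\end{equation}
where
\[
 E(z)=ig'(0)+i\int_0^\infty e^{izs}g''(s)\,ds .
\]
Both $G[g]$ and $E$ depend linearly on $g$, and are bounded by $2\|g\|_A$ for
$\im z\ge-A$.

If $\mu$ has an entire density $f$ and $G_\mu$ extends to an entire function,
then
\begin{equation}\label{eq:jump}
 G_\mu(z)=\overline{G_\mu(\bar z)}-2\pi i f(z),\qquad z\in\CC .
\end{equation}
Indeed, on the real line this is the Stieltjes inversion formula.

\subsection{Inverses and free roots}
For $r\ge0$ let $W_r=\{w\ne0:\ \im w\ge0,\ |w|\ge r\}$.

\begin{definition}
Let $G$ be analytic in a half-plane $\{\im z>-A\}$, where $0<A\le\infty$. An
\emph{inverse of $1/G$ on $W_r$} is a continuous map $H$ from $W_r$ to this
half-plane, analytic in the interior of $W_r$, such that $G(H(w))=1/w$ and
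$H(w)=w+O(1)$ as $w\to\infty$.
\end{definition}

We will use the uniqueness of lifts in the following form. Suppose that two
continuous solutions of $G(H(w))=1/w$ on a connected set agree at one point, and
that $G'$ does not vanish along one of them. Then they agree everywhere.

\begin{lemma}\label{lem:roots}
Suppose that $G$ continues $G_\mu$ and that $1/G$ has an inverse $H$ on
$W_\delta$.
\begin{enumerate}
\item If $\delta=0$, then $\mu$ is $\boxplus$-infinitely divisible.
\item If $\delta>0$ and $\im H(w)\le-1$ for $|w|=\delta$, then $\mu$ is freely
$k$-divisible for every positive integer $k\le1/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi(w)=H(w)-w$ agrees with $\phi_\mu$ in a truncated cone. If
$H(w)\in\CC^+$, then $w=F_\mu(H(w))$, and so $\im\phi(w)\le0$. Otherwise the
same inequality is obvious. Part (1) now follows from Theorem~\ref{thm:BV}.

For (2) put $H_k(w)=w+\phi(w)/k$. On the real part of $\partial W_\delta$ we
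have $\im H_k\le0$. On the half-circle $|w|=\delta$ we have
$\im H_k\le\delta-1/k\le0$. Fix $z\in\CC^+$ and let $w$ run around the boundary
of $W_\delta\cap\{|w|\le R\}$, with $R\to\infty$. Along $\partial W_\delta$ the
point $H_k(w)-z$ stays in the open lower half-plane, and travels from
$-R+O(1)$ to $R+O(1)$. Its argument thus increases by $\pi+o(1)$. It increases
by $\pi+o(1)$ along the large half-circle as well. Hence the equation
$H_k(w)=z$ has exactly one solution $w=F(z)$, and this solution is simple and
interior. The map $F\colon\CC^+\to\CC^+$ is analytic and $F(z)-z$ is bounded.
So $F=F_\nu$ for a probability measure $\nu$, and $\phi_\nu=\phi_\mu/k$.
\end{proof}

\subsection{The normal law}
The function $G_\gamma$ is entire. A further integration by parts in
\eqref{eq:E} shows that
\begin{equation}\label{eq:far}
 F_\gamma(z)-z\to0\quad\text{as $z\to\infty$ in any half-plane }\im z\ge-A .
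\end{equation}
We need the theorem of \cite{BBLS} in a form which includes the boundary. The
next lemma is known in substance. The argument excluding critical points comes
from \cite{BBLS}, and the region
\[
 \Xi=\{x+iy:\ y\ge0\ \text{ or }\ |xy|\le\pi/2\}
\]
is used in \cite{HU}.

\begin{lemma}\label{lem:gauss}
The function $F_\gamma$ has an inverse $H_\gamma$ on $W_0$ with values in $\Xi$.
Moreover $G_\gamma'(H_\gamma(w))\ne0$ for all $w\in W_0$, and
$\im H_\gamma(w)\to-\infty$ as $w\to0$.
\end{lemma}

\begin{proof}
Let $Z=\{z\in\Xi:\ G_\gamma(z)\ne0,\ \im G_\gamma(z)\le0\}$. On $\partial\Xi$ the
number $ie^{-z^2/2}$ is real, so $\im G_\gamma>0$ there by \eqref{eq:jump}. Thus
$Z$ lies in the interior of $\Xi$.

We have $G_\gamma'=1-zG_\gamma$. A critical point $z\in Z$ would therefore be a
fixed point of $F_\gamma$ in $\CC^+\cup\RR$, where $\im F_\gamma(z)>\im z$. So
there is no such point, and $F_\gamma\colon Z\to W_0$ is a local homeomorphism.

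This map is also proper. Indeed, let $z\to\infty$ in $\Xi$. If $\im z$ stays
bounded below, then $F_\gamma(z)\to\infty$ by \eqref{eq:far}. If
$\im z\to-\infty$, then $\re z\to0$, and $F_\gamma(z)\to0$ by \eqref{eq:jump}.
Hence $F_\gamma\colon Z\to W_0$ is a covering of a simply connected space.

For large $R$ and $w\in W_R$, \eqref{eq:far} and Rouch\'e's theorem give a unique
solution $h(w)$ of $F_\gamma(z)=w$ with $|z-w|<1$, and $h$ is continuous. Let
$H_\gamma$ be the section of the covering with $H_\gamma(iR)=h(iR)$. By uniqueness
of lifts, $H_\gamma=h$ on $W_R$. The last assertion holds because $G_\gamma$ is
bounded in every half-plane $\im z\ge-A$.
\end{proof}

\subsection{Perturbations of the normal law}
Consider functions $g_n\in C^2[0,\infty)$ such that
\begin{equation}\label{eq:conv}
 g_n(0)=1,\qquad \|g_n-\hat\gamma\|_A\to0\quad\text{for every }A>0 .
\end{equation}
We do not require them to be characteristic functions. Write $G_n=G[g_n]$ and
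$F_n=1/G_n$.

\begin{lemma}\label{lem:bulk}
Assume \eqref{eq:conv} and fix $r>0$. Then, for large $n$, $F_n$ has an inverse
$H_n$ on $W_r$, and $H_n\to H_\gamma$ uniformly on $W_r$.
\end{lemma}

\begin{proof}
The set $H_\gamma(W_r)$ lies in some half-plane $\im z\ge-A$. There are
$\eps,c>0$ with the following property. For each $w\in W_r$, the function
$F_\gamma$ is analytic on the closed disc $D_w$ of radius $\eps$ about
$H_\gamma(w)$, and
\[
 |F_\gamma(z)-w|\ge c\,|z-H_\gamma(w)|,\qquad z\in D_w .
\]
For large $|w|$ this holds because $F_\gamma'\to1$, by \eqref{eq:far} and Cauchy's
estimate. For the remaining $w$ it follows from Lemma~\ref{lem:gauss} by
compactness.

On the closed set $U=\bigcup_wD_w$ we have $F_n\to F_\gamma$ uniformly. On
bounded parts of $U$ this is true because $G_n\to G_\gamma$ uniformly and
$G_\gamma\neq0$. Near infinity it follows from the second formula in
\eqref{eq:E}. By Rouch\'e's theorem, for large $n$ the equation $F_n(z)=w$ has
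exactly one solution $H_n(w)$ in $D_w$. This solution is simple and interior, so
it depends continuously on $w$, and analytically in the interior of $W_r$.
Finally, $c\,|H_n(w)-H_\gamma(w)|\le\sup_U|F_n-F_\gamma|$.
\end{proof}

\subsection{Conclusion}
For a measure close to $\gamma$ in the sense of \eqref{eq:conv}, the only
possible obstruction to free infinite divisibility lies near $w=0$. The preimage
of that region is a narrow channel which descends into the lower half-plane.
Along the channel $|G_n|$ grows roughly like $e^{|z|^2/2}$. So if we can follow
it to depth $S$, the unexplored half-disc shrinks to radius $e^{-cS^2}$. For
normalized sums of $n$ variables we will reach a depth of order $\sqrt n$. For
generic Gibbs measures we will reach infinite depth.

\section{Analytic proof of the theorems}

Let $\mu$ be a probability measure with finite positive variance. We say that
$\mu$ \emph{admits the exponent} $\alpha$ in the following cases:
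\begin{itemize}
\item $\alpha=1$, and $\mu$ is symmetric about its mean;
\item $\alpha=1$, and $\int e^{t|x|}d\mu(x)<\infty$ for some $t>0$;
\item $\alpha=\eta/(1+\eta)$, and $\int|x|^{2+\eta}d\mu(x)<\infty$, where
$0<\eta\le1$.
\end{itemize}

\begin{theorem}\label{thm:roots}
Suppose that $\mu$ has finite variance and that
$|\hat\mu(s)|\le Ce^{-\kappa|s|}$ on $\RR$ for some $C,\kappa>0$. Then there are
numbers $K_n\to\infty$ such that $\mu^{*n}$ is freely $k$-divisible for all
positive integers $k\le K_n$. If $\mu$ admits the exponent $\alpha$, one can
take $K_n=\exp(cn^\alpha)$ for all large $n$, with $c=c(\mu)>0$.
\end{theorem}

\begin{theorem}\label{thm:approx}
Suppose that $\mu$ admits the exponent $\alpha$ and satisfies Cram\'er's
condition $\limsup_{s\to\infty}|\hat\mu(s)|<1$. Then there are $c>0$ and
$\boxplus$-infinitely divisible laws $\rho_n$ such that, for all large $n$,
\[
 \sup_{x\in\RR}\bigl|\mu^{*n}((-\infty,x])-\rho_n((-\infty,x])\bigr|
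 \le\exp(-cn^\alpha).
\]
If $\mu$ has a nonzero absolutely continuous part, in which case Cram\'er's
condition is automatic, the same bound holds for the total variation norm
$\|\mu^{*n}-\rho_n\|$.
\end{theorem}

For the third theorem let $V$ be a real polynomial whose minimum on $\RR$ is
attained at a single point and is nondegenerate. After an affine change of
variable and the addition of a constant, we may assume that this point is $0$,
that $V(0)=0$, and that $V''(0)=1$. Define the path $\Gamma$ by
\[
 V(\Gamma(t))=-t^2/2,\qquad \Gamma(t)=-it+O(t^2)\quad(t\to0).
\]
For $t>0$ it lies in the lower half-plane, since $V\ge0$ on $\RR$. As $V$ is a
proper map, there are two possibilities. Either $\Gamma$ continues to all $t>0$
with $V'(\Gamma(t))\ne0$, or it reaches a critical point $z_*$ of $V$ at a finite
time $t_*>0$. In the second case we call $V$ \emph{obstructed}.

\begin{theorem}\label{thm:gibbs}
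Let $\mu_\beta$ be the probability measure with density proportional to
$e^{-\beta V}$. If $V$ is not obstructed, then $\mu_\beta$ is
$\boxplus$-infinitely divisible for all large $\beta$. If $V$ is obstructed, then
for all large $\beta$ it is not.
\end{theorem}

The three proofs share the following continuation lemma. Throughout, we write
$p=a+ib$ with $a,b$ real.

\begin{lemma}\label{lem:channel}
Assume \eqref{eq:conv}. Let $Y\ge4$, let $S_n\in(Y,\infty]$ tend to $\infty$, and
put
\[
 T_n=\{p:\ Y<a<S_n,\ |b|<h(a)\},\qquad\text{where $h(a)=1$ or $h(a)=a/4$.}
\]
Let $\Gamma_n$ be analytic maps of $T_n$ into the domain of $G_n$, with
$\im\Gamma_n\le-1$ and $\Gamma_n(p)\to-ip$ locally uniformly. Suppose that
$iG_n\circ\Gamma_n=e^{\Lambda_n}$, where $\Lambda_n$ is analytic in $T_n$,
continuous on $\overline{T_n}$, and satisfies:
\begin{enumerate}
\item[(C1)] $\re\Lambda_n'>0$ in $T_n$;
\item[(C2)] $0.4a^2\le\re\Lambda_n(p)\le0.6a^2$;
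\item[(C3)] $|\im\Lambda_n(p)|>\pi$ when $|b|=h(a)$;
\item[(C4)] $\limsup_n|\im\Lambda_n(p_n)-ab|\le1/4$ whenever $p_n\in T_n$ and
$p_n\to p$.
\end{enumerate}
Put $\delta_n=\exp(-S_n^2/3)$. Then, for large $n$, $F_n$ has an inverse $H_n$ on
$W_{\delta_n}$, and $\im H_n(w)\le-1$ for $|w|=\delta_n$.
\end{lemma}

\begin{proof}
Since $T_n$ is convex, (C1) implies that $\Lambda_n$ is injective. Let
\[
 Q_n=\{\lambda:\ 0.6Y^2<\re\lambda<0.4S_n^2,\ |\im\lambda|<\pi\}.
\]
By (C2) and (C3), the set $\Lambda_n(\overline{T_n})$ is closed and
$\Lambda_n(\partial T_n)$ misses $Q_n$. So $Q_n\cap\Lambda_n(T_n)$ is both open
and closed in $Q_n$. We next find a point in it.

By Lemma~\ref{lem:gauss} we can fix $r>0$ such that $2r<e^{-0.6Y^2}$ and such
that $p=iH_\gamma(2ir)$ has $a>Y$. Since $H_\gamma$ takes values in $\Xi$, we have
$|ab|\le\pi/2$. In particular $|b|<1$, and $p\in T_n$ for large $n$. Let $H_n$ be
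the inverse on $W_r$ given by Lemma~\ref{lem:bulk}. Then $H_n(2ir)\to-ip$, so
Hurwitz's theorem provides points $p_n\to p$ with $\Gamma_n(p_n)=H_n(2ir)$. At
these points $e^{\Lambda_n(p_n)}=1/(2r)$. For large $n$ we have
$|\im\Lambda_n(p_n)|<\pi$ by (C4), and therefore
$\Lambda_n(p_n)=\log(1/(2r))\in Q_n$. It follows that $Q_n\subset\Lambda_n(T_n)$.

We may now define
\[
 \widetilde H_n(w)=\Gamma_n\bigl(\Lambda_n^{-1}(\Log(i/w))\bigr),\qquad
 \im w\ge0,\quad e^{-0.4S_n^2}<|w|<e^{-0.6Y^2}.
\]
This function is analytic in a neighbourhood of the indicated half-annulus, and
$G_n(\widetilde H_n(w))=1/w$. In particular $G_n'$ does not vanish along it. It
agrees with $H_n$ at $2ir$, hence on the intersection of the half-annulus with
$W_r$, which is connected. The two functions together form the required inverse.
\end{proof}

For sums of independent variables, conditions (C1)--(C4) will come from Laplace's
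method. The next elementary estimate allows us to use it with only two
derivatives.

\begin{lemma}\label{lem:laplace}
There are absolute constants $0<\eps_0\le1/100$ and $u_0>0$ with the following
property. Let $I\supset[-u_0,u_0]$ be an interval. Let $\ell\in C^2(I)$ be a
complex function with $\ell(0)=0$, $\ell'(0)=i\xi$ for some $\xi\in[-2,2]$, and
$|\ell''+1|\le\eps_0$. Then
\[
 \Bigl|\frac{e^{\xi^2/2}}{\sqrt{2\pi}}\int_Ie^{\ell(u)}du-1\Bigr|\le\frac1{10},
 \qquad \int_I|ue^{\ell(u)}|\,du\le3 .
\]
\end{lemma}

\begin{proof}
Taylor's formula gives $|\ell(u)-i\xi u+u^2/2|\le\eps_0u^2/2$. The second
integral is thus at most $2/(1-\eps_0)$. The first integral differs from
$\sqrt{2\pi}e^{-\xi^2/2}$ by at most
\[
 \int_\RR e^{-u^2/2}\bigl(e^{\eps_0u^2/2}-1\bigr)du+\int_{|u|>u_0}e^{-u^2/2}du .
\]
This is less than $\sqrt{2\pi}e^{-2}/10$ when $\eps_0$ is small and $u_0$ is large.
\end{proof}

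The following proposition is the main step. It makes no reference to
independence.

\begin{prop}\label{prop:main}
Let $S_n\to\infty$ and $10S_n\le\sigma_n<\infty$. Suppose that
$g_n\in C^2[0,\infty)$ satisfy the following conditions.
\begin{enumerate}
\item[(H1)] On $[0,\sigma_n]$ we have $g_n=e^{L_n}$, where $L_n(0)=L_n'(0)=0$ and
$|L_n''+1|\le\eps_0$. Moreover $L_n''\to-1$ uniformly on bounded intervals.
\item[(H2)] $\int_{\sigma_n}^\infty e^{2S_ns}(|g_n|+|g_n'|+|g_n''|)\,ds\to0$.
\item[(H3)] One of the following holds for all large $n$:
\begin{enumerate}
\item[(a)] $|\im L_n'|\le1/4$ on $[0,2S_n]$;
\item[(b)] $L_n$ extends analytically to the disc $|s|<2\sigma_n$, and
$|L_n''+1|\le\eps_0$ there.
\end{enumerate}
\end{enumerate}
Then \eqref{eq:conv} and the conclusion of Lemma~\ref{lem:channel} hold.
\end{prop}

\begin{proof}
On $[0,\sigma_n]$ the functions $g_n,g_n',g_n''$ are bounded by
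$C(1+s^2)e^{-s^2/3}$. So \eqref{eq:conv} follows from (H1), (H2) and dominated
convergence.

We apply Lemma~\ref{lem:channel} with $\Gamma_n(p)=-ip$. We take $h(a)=1$ in case
(a) and $h(a)=a/4$ in case (b). The number $Y$ will be a large absolute constant.
Drop the index $n$, and consider
\[
 M(p)=iG(-ip)=\int_0^\infty e^{pt}g(t)\,dt,\qquad p\in\overline T .
\]
In each case we choose a point $s=s(p)$, depending continuously on $p$, such that
$p+L'(s)=i\xi$ with $\xi\in[-2,2]$. We then put
\[
 \Phi=ps+L(s),\qquad \ell(u)=pu+L(s+u)-L(s),\qquad I=[-\re s,\ \sigma-\re s].
\]

\emph{Case} (a). Let $s$ be the real solution of $\re L'(s)=-a$. By (H1) it is
unique and $|s-a|\le\eps_0s$. In particular $s\le2S$, so $\xi=b+\im L'(s)$
satisfies $|\xi|\le5/4$. We have
\[
 |\re\Phi-a^2/2|\le(s-a)^2/2+\eps_0s^2/2\le a^2/100 .
\]
Also $\im\Phi=bs+\im L(s)$, which has modulus at least $3s/4$ when $|b|=1$.

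\emph{Case} (b). The map $s\mapsto p+s+L'(s)$ is a contraction of the disc
$|s|\le\sigma$. Let $s$ be its fixed point. Then $\xi=0$ and
$|s-p|\le\eps_0|s|$. Consequently $|s|\le1.05a$, $\re s\ge0.98a$, and
$\tau=\im s$ satisfies $|\tau|\le0.27a$. As before,
\[
 |\Phi-p^2/2|\le|s-p|^2/2+\eps_0|s|^2/2\le a^2/100 .
\]
In particular $|\im\Phi|\ge a^2/5$ when $|b|=a/4$. In the integral defining $M$,
replace the segment $[0,\sigma]$ by the broken line through $0$, $i\tau$,
$\sigma+i\tau$ and $\sigma$. On the first vertical segment $t=iv$ and
\[
 \re(pt+L(t))\le|b||v|+0.505v^2\le a^2/8 .
\]
On the second vertical segment $\re(pt+L(t))\le-\sigma^2/3$, because
$a\le\sigma/10$.

In both cases $0.45a^2\le\re\Phi\le0.51a^2$, and
\[
 M(p)=e^\Phi\int_Ie^{\ell(u)}du+B_0,\qquad
 M'(p)-sM(p)=e^\Phi\int_Iue^{\ell(u)}du+B_1 .
\]
Here $B_0$ and $B_1$ collect the contributions of $[\sigma,\infty)$ and, in case
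(b), of the vertical segments. By (H2) and the bounds above,
$|B_0|+|B_1|\le Ca^2e^{a^2/8}$ for large $n$, with an absolute constant $C$. If $Y$
is large enough, Lemma~\ref{lem:laplace} applies and gives
\[
 M(p)=\sqrt{2\pi}\,e^{\Phi-\xi^2/2}(1+\vartheta),\qquad|\vartheta|\le\frac15,
 \qquad\Bigl|\frac{M'(p)}{M(p)}-s\Bigr|\le C',
\]
where $C'$ is absolute. The function
\[
 \Lambda=\Phi-\xi^2/2+\log\sqrt{2\pi}+\Log(1+\vartheta)
\]
is a continuous logarithm of $M$, so it is analytic in $T$. It satisfies
$|\im\Lambda-\im\Phi|\le1/4$. After enlarging $Y$ once more, the estimates we
have obtained give (C1), (C2) and (C3).

Finally, $L_n(t)\to-t^2/2$ and $L_n'(t)\to-t$ locally uniformly. In case (b) this
holds in the complex plane, by Vitali's theorem. So if $p_n\to p$, the points
$s(p_n)$ tend to $a$ in case (a) and to $p$ in case (b). In both cases
$\im\Phi\to ab$, which gives (C4).
\end{proof}

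We turn to convolution powers. Normalize $\mu$ to have mean $0$ and variance $1$.
Let $\lambda_n$ be the law of $(X_1+\dots+X_n)/\sqrt n$, where the $X_j$ are
independent with law $\mu$, and put
\[
 g_n(s)=\hat\lambda_n(s)=\hat\mu(s/\sqrt n)^n .
\]
The function $\psi=\log\hat\mu$ is $C^2$ near $0$, with $\psi(0)=\psi'(0)=0$ and
$\psi''(0)=-1$. Fix $\eps>0$ such that $|\psi''+1|\le\eps_0$ on $[0,\eps]$. If
$\mu$ has an exponential moment, require this bound on the complex disc of radius
$2\eps$. Then (H1) holds with
\[
 \sigma_n=\eps\sqrt n,\qquad L_n(s)=n\psi(s/\sqrt n).
\]

If $\mu$ admits the exponent $\alpha$, we take
\begin{equation}\label{eq:S}
 S_n=c_1n^{\alpha/2},\qquad\text{so that}\quad\delta_n=\exp(-c_1^2n^\alpha/3).
\end{equation}
Then (H3) holds for every sufficiently small $c_1>0$. Indeed, for symmetric $\mu$
the function $L_n$ is real, and an exponential moment gives (b). A moment of
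order $2+\eta$ gives $\psi''(t)+1=O(t^\eta)$. Hence for $s\le2S_n$ we have
\[
 |\im L_n'(s)|\le Cs^{1+\eta}n^{-\eta/2}\le C(2c_1)^{1+\eta}.
\]
If we know only that the variance is finite, then $\im L_n'\to0$ on bounded
intervals. In that case (a) holds for some sequence $S_n\to\infty$ with
$S_n=o(\sqrt n)$.

It remains to arrange (H2). Since $|\hat\mu'|,|\hat\mu''|\le1$, we have
\begin{equation}\label{eq:tail}
 |g_n(s)|+|g_n'(s)|+|g_n''(s)|\le3n\,|\hat\mu(s/\sqrt n)|^{n-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
The decay of $\hat\mu$ excludes lattice distributions, so $|\hat\mu(t)|<1$ for
$t\ne0$. Hence there is $\kappa'>0$ with $|\hat\mu(t)|\le e^{-\kappa't}$ for all
$t\ge\eps$. For $n\ge4$ and $s\ge\sigma_n$, the right side of \eqref{eq:tail} is
then at most $3ne^{-\kappa's\sqrt n/2}$. So (H2) holds provided that
$S_n\le\kappa'\sqrt n/8$. By Proposition~\ref{prop:main} and
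Lemma~\ref{lem:roots}, for large $n$ the measure $\lambda_n$ is freely
$k$-divisible for all $k\le1/\delta_n$. For the finitely many remaining $n$ take
$K_n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By Cram\'er's condition, $q=\sup_{|t|\ge\eps}|\hat\mu(t)|<1$. Let $\chi$ be a
smooth even function with $0\le\chi\le1$, equal to $1$ on $[-\eps,\eps]$ and
supported in $[-2\eps,2\eps]$. Put
\[
 \tilde g_n(s)=g_n(s)\,\chi(s/\sqrt n),\qquad \widetilde G=G[\tilde g_n].
\]
Then $\tilde g_n$ is the Fourier transform of a real signed measure
$\tilde\lambda_n$, whose density is $-\pi^{-1}\im\widetilde G(x)$. Below, the
constants $C$ may depend on $\mu$ but not on $n$.

By \eqref{eq:tail}, the integral in (H2) for $\tilde g_n$ is at most
$Cn^{3/2}q^ne^{4\eps c_1n}$. Choose $c_1$ in \eqref{eq:S} so small that this tends
to zero, and that $nq^n=o(\delta^4)$, where $\delta=\delta_n$. By
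Proposition~\ref{prop:main}, $\widetilde F=1/\widetilde G$ has an inverse
$\widetilde H$ on $W_\delta$ for large $n$.

\emph{Step 1: construction of the approximant.} Write $G,F$ for the transforms of
$\lambda_n$. The difference $g_n-\tilde g_n$ vanishes near $0$, and together with
its first two derivatives it is bounded by $Cnq^n$. Integrating by parts twice,
we obtain
\[
 (1+|z|^2)\,|G(z)-\widetilde G(z)|\le Cnq^n/\delta,\qquad\im z\ge\delta .
\]
Since $\lambda_n$ has mean $0$ and variance $1$, the function $z-F(z)$ is the
Cauchy transform of a probability measure \cite{Maa}. So
$|F(z)|\le|z|+1/\delta$ for $\im z\ge\delta$. In this half-plane it follows that
$|F\widetilde G-1|\le1/2$ for large $n$, and then that
\[
 |F-\widetilde F|\le2|F|^2|G-\widetilde G|\le Cnq^n/\delta^3\le\delta .
\]
We deduce that
\[
 \im\widetilde H(w)\le\im w+\delta,\qquad w\in W_\delta .
\]
Indeed, this is obvious if $z=\widetilde H(w)$ has $\im z<\delta$. Otherwise
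$\im w=\im\widetilde F(z)\ge\im F(z)-\delta\ge\im z-\delta$.

The function
\[
 \phi(w)=\widetilde H(w+i\delta)-w-2i\delta
\]
is therefore bounded and analytic on $\CC^+$, with $\im\phi\le0$. By
Theorem~\ref{thm:BV} it is the Voiculescu transform of a $\boxplus$-infinitely
divisible law $\rho$.

\emph{Step 2: comparison of $\rho$ with $\tilde\lambda_n$.} The identity
$F_\rho(z)+\phi(F_\rho(z))=z$ holds on $\CC^+$ by analytic continuation. It says
that $\widetilde H(F_\rho(z)+i\delta)=z+2i\delta$, whence
\[
 G_\rho(z)=\frac{\widetilde G(z+2i\delta)}{1-i\delta\,\widetilde G(z+2i\delta)} .
\]
The norms $\|\tilde g_n\|_1$ are bounded, by \eqref{eq:conv}. So \eqref{eq:E} and
Cauchy's estimate give
\[
 |\widetilde G(z)|\le\frac C{1+|z|},\qquad
 |\widetilde G'(z)|\le\frac C{1+|z|^2},\qquad\im z\ge0 .
\]
Thus $G_\rho$ extends continuously to $\RR$, and
$|G_\rho(x)-\widetilde G(x)|\le C\delta/(1+x^2)$. By Stieltjes inversion,
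$\|\rho-\tilde\lambda_n\|\le C\delta$.

\emph{Step 3: comparison of $\tilde\lambda_n$ with $\lambda_n$.} This step is
classical. The density of $\tilde\lambda_n$ is bounded uniformly in $n$. Esseen's
smoothing inequality \cite[XVI.3]{Fel}, with cutoff $R=q^{-n}$, bounds the
distance between the two distribution functions by
\[
 C\int_{\eps\sqrt n}^R\frac{q^n}s\,ds+\frac CR\le Cnq^n .
\]
Together with Step 2 this proves the first assertion, $\rho_n$ being the dilation
of $\rho$ by $\sqrt n$.

For the second assertion write $\mu=\mu_1+\mu_2$, where $\mu_1,\mu_2\ge0$ and
$\mu_1\ne0$ has a bounded density. Put $q_1=\max(q,\|\mu_2\|)<1$. Let $v$ be the
Schwartz function with Fourier transform $\chi$. Then
$\|\lambda_n-\tilde\lambda_n\|=\|\mu^{*n}-\mu^{*n}*v\|$, and the part
$\mu_2^{*n}$ of $\mu^{*n}$ contributes at most $Cq_1^n$ to this norm. The
remaining part $\omega_n=\mu^{*n}-\mu_2^{*n}$ satisfies
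\[
 |\hat\omega_n(t)|\le nq_1^{n-1}|\hat\mu_1(t)|,\qquad|t|\ge\eps .
\]
By Plancherel's theorem, $\omega_n-\omega_n*v$ has a density $f$ with
$\|f\|_{L^2}\le Cnq_1^n$. Also $\int x^2|f|\,dx\le Cn$. Splitting the line at
$|x|=q_1^{-n}$ and using the Cauchy--Schwarz inequality on the bounded part, we get
$\|f\|_{L^1}\le Cnq_1^{n/2}$. Hence
$\|\lambda_n-\rho\|\le C\delta+Cnq_1^{n/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
Let $d$ be the degree of $V$, which is even.

\emph{The unobstructed case.} The dilation of $\mu_\beta$ by $\sqrt\beta$ has
density
\[
 f_\beta(x)=Z_\beta^{-1}\exp\bigl(-\beta V(x/\sqrt\beta)\bigr).
\]
Denote its characteristic function by $g_\beta$, and let $G_\beta=G[g_\beta]$. We
check the hypotheses of Lemma~\ref{lem:channel} along an arbitrary sequence
$\beta\to\infty$.

We have $V(x)\ge c(x^2+x^d)$ on $\RR$. By Taylor's formula,
$\re V(x-iy)\ge V(x)-Cy^2(1+x^d)$ for $|y|\le1$. So for fixed $A\ge0$ and large
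$\beta$,
\[
 \beta\re V\bigl((x-iA)/\sqrt\beta\bigr)\ge cx^2-CA^2 .
\]
By dominated convergence, $Z_\beta\to\sqrt{2\pi}$, and $f_\beta$ tends to the normal
density on the line $\RR-iA$, in $L^1$ with weight $1+x^2$. Shifting the Fourier
integral to this line gives
\[
 \sup_{s\ge0}\,e^{As}\bigl|g_\beta^{(j)}(s)-\hat\gamma^{(j)}(s)\bigr|\to0,
 \qquad j=0,1,2 .
\]
Since $A$ is arbitrary, \eqref{eq:conv} follows. The same shift of contour, for
fixed $\beta$, shows that $G_\beta$ is entire.

The algebraic function $\Gamma$ is regular at every point of $[0,\infty)$. It has
only finitely many possible singularities, so it is analytic in a half-strip
around that half-line. At infinity in the half-strip,
$\Gamma(t)\sim c_0t^{2/d}$ with $c_0^d<0$. Thus $c_0$ is not real, and
$\im c_0<0$. Put
\[
 \Gamma_\beta(p)=\sqrt\beta\,\Gamma(p/\sqrt\beta),
\]
so that $\Gamma_\beta(p)\to-ip$ locally uniformly.

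We claim that, for large $\beta$, we have $\im\Gamma_\beta(p)\le-1$ whenever
$a\ge2$ and $|b|\le2$. Choose $t_0>0$ such that $|\Gamma(t)+it|\le|t|/4$ for
$|t|\le t_0$. If $|p|\le t_0\sqrt\beta$, then
$\im\Gamma_\beta(p)\le-a+(a+2)/4\le-1$. Otherwise $p/\sqrt\beta$ lies in a thin
half-strip around $[t_0/2,\infty)$. There $\im\Gamma\le-c<0$, by compactness and
the behaviour at infinity. This proves the claim.

For such $p$ we have $|G_\beta(\overline{\Gamma_\beta(p)})|\le1$ and
$f_\beta(\Gamma_\beta(p))=Z_\beta^{-1}e^{p^2/2}$. So \eqref{eq:jump} yields
\[
 iG_\beta(\Gamma_\beta(p))=\frac{2\pi}{Z_\beta}\,e^{p^2/2}\bigl(1+\vartheta(p)\bigr),
 \qquad|\vartheta(p)|\le e^{2-a^2/2},
\]
with $\vartheta$ analytic. Take $h=1$, $S_n=\infty$ and $Y$ large. The function
\[
 \Lambda(p)=p^2/2+\log(2\pi/Z_\beta)+\Log(1+\vartheta(p))
\]
then satisfies (C1)--(C4); for (C1) we use Cauchy's estimate on $\vartheta'$. By
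Lemma~\ref{lem:channel} there is an inverse on $W_0$, and
Lemma~\ref{lem:roots}(1) applies.

\emph{The obstructed case.} Let $f$ be the density of $\mu_\beta$ itself, and let
$G$ be the entire continuation of its Cauchy transform. Write
$G^*(z)=\overline{G(\bar z)}$, so that $G=G^*-2\pi if$. In the lower half-plane
$\im G^*$ is $\pi$ times a Poisson average of $f$, and so $\im G^*\le\pi f(0)$.
Hence $\im G<0$ at every point of the lower half-plane where $\re f>f(0)/2$.

This condition holds along $\Gamma$, where $f\ge f(0)$. For large $\beta$ it also
holds on the disc $D=\{|z-z_*|\le1/\beta\}$, because there
\[
 f(z)=f(0)\,e^{\beta t_*^2/2}\bigl(1+O(1/\beta)\bigr).
\]
Thus $D$ lies in the component $\Omega$ of $\{\im G<0\}$ which contains $\CC^+$.

Now $G'=(G^*)'+2\pi i\beta V'f$. The first term is bounded on $D$, uniformly in
$\beta$. On $\partial D$ the second term is exponentially large, since
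$|V'|\ge c\beta^{1-d}$ there and $f(0)\ge1$. By Rouch\'e's theorem, $G'$ has a zero
in $D$. But if $\mu_\beta$ were $\boxplus$-infinitely divisible, then
$H(w)=w+\phi_{\mu_\beta}(w)$ would be analytic on $\CC^+$. The identity
$H(1/G(z))=z$ would then extend to $\Omega$, and this forces $G'\ne0$ on $\Omega$.
\end{proof}

\begin{corollary}
Let $V$ be a real polynomial of even degree $d\ge2$ with positive leading
coefficient. If $V$ has $d-1$ distinct complex critical values, then $\mu_\beta$
is $\boxplus$-infinitely divisible for all large $\beta$. Such polynomials form
an open dense set of full measure.
\end{corollary}

\begin{proof}
The critical points are simple and have different values, so the minimum is
unique and nondegenerate. An obstruction $z_*$ would have the same critical value
as $\bar z_*\neq z_*$. The hypothesis says that a certain discriminant, which is a
polynomial in the coefficients of $V$, does not vanish. This discriminant is not
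identically zero, as the example $x^d-dx$ shows.
\end{proof}

The exceptional set is not empty. For $V(x)=x^2/2+x^4$ the path $\Gamma$ runs down
the imaginary axis into the critical point $-i/2$. Adding a term $ux^3$, with $u$
small, real and nonzero, removes the obstruction.

We finish with the limits of Theorems~\ref{thm:roots} and \ref{thm:approx}, and
with the comparison made in the introduction.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item Let $\mu=\gamma*\frac12(\delta_{-1}+\delta_1)$. For large odd $n$, the measure
$\mu^{*n}$ is not freely $k$-divisible for any $k\ge e^{5n}$.
\item Let $\mu=\frac14(\delta_{-1}+\delta_1)+\frac12\gamma$. The Kolmogorov distance
from $\mu^{*n}$ to any $\boxplus$-infinitely divisible law is at least $4^{-n}/2$.
\item Let $\mu$ have a finite fourth moment and a negative fourth cumulant. There
is $c>0$ such that, for large $n$, we have $\|\mu^{*n}-\rho\|\ge c/n$ for every
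classically infinitely divisible law $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $G$ be the entire continuation of the Cauchy transform of $\mu^{*n}$, and
let $F=1/G$. For real $y$ put
\[
 M(y)=iG(-iy)=\int_0^\infty e^{ys-ns^2/2}\cos^ns\,ds .
\]
Then $M(y)>0$ for $y\le0$. For large odd $n$,
\[
 M(n\pi)=-e^{n\pi^2/2}\int_{-\pi}^\infty e^{-nu^2/2}\cos^nu\,du<0 .
\]
So $M$ has a first zero $y_1\in(0,n\pi)$. For $0\le y\le y_1$ and large $n$,
\[
 yM(y)\le n\pi\sqrt{2\pi/n}\;e^{n\pi^2/2}<e^{5n}-1 .
\]

Suppose that $\mu^{*n}=\nu^{\boxplus k}$ with $k\ge e^{5n}$. As in \cite{BB},
consider $\omega(z)=(z+(k-1)F(z))/k$. The relation $\phi_{\mu^{*n}}=k\phi_\nu$
gives $F=F_\nu\circ\omega$ in a truncated cone, that is,
\[
 z=k\,\omega(z)-(k-1)F_\nu(\omega(z)).
\]
On the imaginary axis $\omega(-iy)=im(y)$, where
\[
 m(y)=\frac1k\Bigl(\frac{k-1}{M(y)}-y\Bigr)>0\qquad\text{for all }y<y_1 .
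\]
The identity for $z$ therefore continues analytically to all $z=-iy$ with $y<y_1$.
It shows that $m$ is injective on $(-\infty,y_1)$. This is impossible, because $m$
is continuous and tends to $+\infty$ at both ends of that interval.

(2) The measure $\mu^{*n}$ has atoms of mass $4^{-n}$ at $n$ and at $-n$. By
Theorem~\ref{thm:BV}, a $\boxplus$-infinitely divisible law has no atom at one of
these two points.

(3) Normalize $\mu$ as before, and let $\kappa_4<0$ be its fourth cumulant. From
$\log|\hat\mu(t)|=-t^2/2+\kappa_4t^4/24+o(t^4)$ we get
\[
 |g_n(2)|-|g_n(1)|^4=\frac{e^{-2}\kappa_4}{2n}+o(1/n).
\]
On the other hand, every classically infinitely divisible $\rho$ satisfies
$|\hat\rho(2)|\ge|\hat\rho(1)|^4$. This follows from the L\'evy--Khintchine formula
and the inequality $1-\cos2x\le4(1-\cos x)$. Since
$|g_n-\hat\rho|\le\|\lambda_n-\rho\|$, we conclude that
$5\|\lambda_n-\rho\|\ge e^{-2}|\kappa_4|/(2n)+o(1/n)$, uniformly in $\rho$.
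\end{proof}

The argument for (2) also shows that Cram\'er's condition cannot simply be dropped
from Theorem~\ref{thm:approx}. A sum of $n$ symmetric Bernoulli variables has at
least two atoms of mass of order $n^{-1/2}$. Its Kolmogorov distance from the
$\boxplus$-infinitely divisible laws is therefore at least of that order.

\begin{thebibliography}{99}

\bibitem{ABBL} M. Anshelevich, S. T. Belinschi, M. Bo\.zejko and F. Lehner,
\emph{Free infinite divisibility for $q$-Gaussians}, Math. Res. Lett. 17 (2010),
905--916.

\bibitem{Arak} T. V. Arak, \emph{On the convergence rate in Kolmogorov's uniform
limit theorem I, II}, Theory Probab. Appl. 26 (1981).

\bibitem{AB} O. Arizmendi and S. T. Belinschi, \emph{Free infinite divisibility for
ultrasphericals}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 16 (2013),
1350001.

\bibitem{Bel} S. T. Belinschi, \emph{The Lebesgue decomposition of the free additive
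convolution of two probability distributions}, Probab. Theory Related Fields 142
(2008), 125--150.

\bibitem{BB} S. T. Belinschi and H. Bercovici, \emph{Atoms and regularity for
measures in a partially defined free convolution semigroup}, Math. Z. 248 (2004),
665--674.

\bibitem{BBLS} S. T. Belinschi, M. Bo\.zejko, F. Lehner and R. Speicher, \emph{The
normal distribution is $\boxplus$-infinitely divisible}, Adv. Math. 226 (2011),
3677--3698.

\bibitem{BV93} H. Bercovici and D. Voiculescu, \emph{Free convolution of measures
with unbounded support}, Indiana Univ. Math. J. 42 (1993), 733--773.

\bibitem{BV95} H. Bercovici and D. Voiculescu, \emph{Superconvergence to the central
limit and failure of the Cram\'er theorem for free random variables}, Probab.
Theory Related Fields 103 (1995), 215--222.

\bibitem{BH} M. Bo\.zejko and T. Hasebe, \emph{On free infinite divisibility for
classical Meixner distributions}, Probab. Math. Statist. 33 (2013), 363--375.

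\bibitem{CG} G. Chistyakov and F. G\"otze, \emph{Free infinitely divisible
approximations of $n$-fold free convolutions}, in: Prokhorov and Contemporary
Probability Theory, Springer, 2013.

\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{Has14} T. Hasebe, \emph{Free infinite divisibility for beta distributions
and related ones}, Electron. J. Probab. 19 (2014), no. 81.

\bibitem{Has16} T. Hasebe, \emph{Free infinite divisibility for powers of random
variables}, ALEA Lat. Am. J. Probab. Math. Stat. 13 (2016), 309--336.

\bibitem{HST} T. Hasebe, N. Sakuma and S. Thorbj{\o}rnsen, \emph{The normal
distribution is freely selfdecomposable}, arXiv:1701.00409.

\bibitem{HU} T. Hasebe and Y. Ueda, \emph{On the free L\'evy measure of the normal
distribution}, arXiv:2303.13926.

\bibitem{Kol} A. N. Kolmogorov, \emph{Two uniform limit theorems for sums of
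independent random variables}, Theory Probab. Appl. 1 (1956), 384--394.

\bibitem{Maa} H. Maassen, \emph{Addition of freely independent random variables},
J. Funct. Anal. 106 (1992), 409--438.

\bibitem{Yu} D. Yu, \emph{Higher-order Hankel obstructions to free infinite
divisibility for beta distributions}, arXiv:2607.17630.

\end{thebibliography}
\end{document}
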